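\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\known}[2]{\par\medskip\noindent{\bf #1.} --- {\itshape #2}\par\medskip}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\Tr}{\mathcal T}
\newcommand{\bu}{{\bf u}}

\begin{document}

\title[Algebraic numbers and pushdown automata]{Algebraic numbers and pushdown automata: recursion schemes and independent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamczewski, Cassaigne and Le Gonidec proved that no deterministic pushdown automaton generates the base-$b$ expansion of an algebraic irrational number. Carayol and Charamond extended this to pushdown automata of higher order. We prove it for deterministic collapsible pushdown automata of every order, that is, for arbitrary higher-order recursion schemes. For ordinary deterministic pushdown automata we also strengthen transcendence to algebraic independence: irrational numbers generated in pairwise multiplicatively independent bases are algebraically independent. The latter result extends to all algebraic bases.
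\end{abstract}

\maketitle

\section{Introduction}

The digits of a number such as $\sqrt2$ can be computed quickly, but no really simple machine is believed to produce them. Hartmanis and Stearns \cite{HS} made this precise by asking whether an algebraic irrational number can be computed in linear time. Their question is open. Following Cobham \cite{Co}, one approaches it by restricting the machine. The machines considered here read the base-$k$ expansion of $n$ once, starting from the most significant digit, and then return the $n$-th base-$b$ digit of a real number. The case of finite automata was settled by Adamczewski and Bugeaud \cite{AB}. Adamczewski, Cassaigne and Le Gonidec \cite{ACL} then allowed a stack.

\known{Theorem ACL}{A real number whose base-$b$ expansion is generated by a deterministic pushdown automaton is rational or transcendental.}

An automaton of order two has a stack of stacks, one of order three has a stack of those, and so on. Carayol and Charamond \cite{CC} showed that every complete binary tree in the corresponding hierarchy has two isomorphic subtrees, and deduced the following extension.

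\known{Theorem CC}{Theorem ACL holds for deterministic higher-order pushdown automata.}

Higher-order pushdown automata correspond only to those recursive programs of finite type that obey a syntactic restriction called safety. Unrestricted programs, or \emph{recursion schemes}, correspond to \emph{collapsible} pushdown automata \cite{HMOS}. These are strictly more powerful. Indeed, Parys \cite{Pa} found a language recognized by a deterministic collapsible automaton of order two, but by no deterministic higher-order pushdown automaton of any order. Our main result removes the safety restriction.

\begin{thm}\label{thm:main}
A real number whose base-$b$ expansion is generated by a deterministic collapsible pushdown automaton, of any order, is rational or transcendental.
\end{thm}

Our second result keeps the machines of Theorem ACL and strengthens its conclusion. For finite automata, Adamczewski and Faverjon \cite{AF,AFadd} obtained much more than transcendence, by means of Mahler's method.

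\known{Theorem AF}{Let $K\subset\mathbb C$ be a number field and let $\alpha_1,\dots,\alpha_d\in K$ be pairwise multiplicatively independent, with $0<|\alpha_i|<1$. Let $f_1,\dots,f_d\in K[[z]]$ have automatic sequences of coefficients. Then $f_1(\alpha_1),\dots,f_d(\alpha_d)$ are algebraically independent, unless one of them lies in $K$.}

We extend this to pushdown automata, without using any functional equation. Let $\mathbb P_K(\alpha)$ be the field generated over $K$ by all numbers $\sum_{n\ge1}a_n\alpha^n$, where $(a_n)$ takes its values in $K$ and is generated by a deterministic pushdown automaton. The input base $k$ may vary from one generator to another.

\begin{thm}\label{thm:indep}
Let $K$ and $\alpha_1,\dots,\alpha_d$ be as in Theorem AF, and let $\xi_i\in\mathbb P_K(\alpha_i)$ for $1\le i\le d$. Then $\xi_1,\dots,\xi_d$ are algebraically independent, unless one of them lies in $K$.
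\end{thm}

Taking $K=\mathbb Q$ and $\alpha_i=1/b_i$ gives the next statement, whose case $d=1$ is Theorem ACL.

\begin{cor}\label{cor:bases}
Let $b_1,\dots,b_d\ge2$ be pairwise multiplicatively independent integers. For each $i$, let $\xi_i$ be an irrational number whose base-$b_i$ expansion is generated by a deterministic pushdown automaton. Then $\xi_1,\dots,\xi_d$ are algebraically independent. In particular, no irrational number is so generated in two multiplicatively independent bases.
\end{cor}

Already for $d=1$, Theorem \ref{thm:indep} goes beyond Theorem ACL. It covers sums, products and quotients of the numbers in question, and it allows every algebraic base. For other classes of words in algebraic bases, see \cite{KLOSW,Ng}.

The machines are defined in Section \ref{sec:def}. In Section \ref{sec:crit} we recall the transcendence criterion behind Theorem ACL and prove a criterion for algebraic independence. Theorems \ref{thm:main} and \ref{thm:indep} are proved in Section \ref{sec:proofs}. Section \ref{sec:end} discusses continued fractions and the limits of our results. In particular, we do not settle the case of nondeterministic pushdown automata.

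\section{Pushdown automata and recursion schemes}\label{sec:def}

Let $k\ge2$ and $\Sigma_k:=\{0,\dots,k-1\}$. We write $\langle n\rangle_k$ for the base-$k$ expansion of $n$, and $[w]_k$ for the integer represented by a word $w$. A \emph{complete tree} is a map from $\Sigma_k^*$ to a finite alphabet. Its \emph{subtree} at the vertex $v$ sends $w$ to the label of $vw$.

\subsection{Pushdown automata}

A deterministic pushdown automaton has a finite set $Q$ of states and a stack over a finite alphabet, whose bottom symbol is never erased. Its \emph{mode} is the pair formed by the state and the top symbol. A move changes the state and replaces the top symbol by a possibly empty word. The mode decides whether the next move is silent or reads a digit, and the move is determined by the mode and that digit. Reading a word includes all the silent moves that follow its last digit. These computations are required to terminate on the inputs $\langle n\rangle_k$. The automaton \emph{generates} $(a_n)_{n\ge1}$ if $a_n$ is a fixed function of the mode reached on $\langle n\rangle_k$. We always put $a_0:=0$.

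\begin{exam}
Let $a_n=1$ if the numbers of zeros and ones in $\langle n\rangle_2$ differ by at most one, and $a_n=0$ otherwise. This sequence is generated by a deterministic pushdown automaton \cite{ACL}. Its support is infinite and has density zero, so it is not eventually periodic. By Corollary \ref{cor:bases}, the numbers $\sum a_n2^{-n}$, $\sum a_n3^{-n}$ and $\sum a_n6^{-n}$ are algebraically independent.
\end{exam}

\subsection{Recursion schemes}\label{sec:schemes}

We use simply typed $\lambda$-terms in $\eta$-long form. A \emph{type of rank} $r\ge0$ is a list $(\tau_1,\dots,\tau_p)$ of types of rank less than $r$, tagged with the integer $r$. It stands for $\tau_1\to\dots\to\tau_p\to o$, where $o$ is the type of rank $0$. The entries of the list are its \emph{positions}, and its \emph{size} is the number of positions counted at all depths. The rank is an upper bound for the usual order. Unlike the order, it does not change when positions are deleted.

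Terms are built from typed variables, typed \emph{nonterminals}, and finitely many \emph{letters}. Each letter has $k$ positions, all of type $o$. There are two kinds of terms.
\begin{itemize}
\item A \emph{function} of type $(\tau_1,\dots,\tau_p)$ is an expression $\lambda x_1\dots x_p.M$, where $x_i$ has type $\tau_i$ and the \emph{body} $M$ is a call.
\item A \emph{call} is an expression $h(u_1,\dots,u_p)$. Its \emph{head} $h$ is a variable, a letter, a nonterminal or a function, of some type $(\tau_1,\dots,\tau_p)$. Its \emph{arguments} $u_i$ are functions of types $\tau_i$.
\end{itemize}
A \emph{recursion scheme} consists of finitely many nonterminals $F$, each with a closed function $u_F$ of the same type, and of an initial closed call. Its rank is the largest rank of its types. The reduction rules are
$$F\to u_F\qquad\text{and}\qquad(\lambda\vec x.M)(\vec u)\to M[\vec u/\vec x].$$
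A \emph{head step} on a call applies one of them to its head.

The \emph{run} of a closed call is a tree of closed calls, called \emph{nodes}, with that call at the root. If $a$ is a letter, the node $a(u_0,\dots,u_{k-1})$ has the children $u_0(),\dots,u_{k-1}()$. Every other node has one child, obtained by a head step. The run of a scheme is that of its initial call. If it contains no infinite chain of head steps, the letters met in head position form a complete tree, which the scheme is said to \emph{generate}.

The \emph{multiplicity} of a call occurring inside a closed call $M$ is the number of times it is executed in the run of $M$. Formally, we put a new unary letter in front of that occurrence and count how often this letter appears in head position in the run. The multiplicity of an argument is that of its body. It is the number of nodes whose head is a copy of that argument.

The \emph{B\"ohm tree} of a possibly open call is obtained by performing head steps until the head is a variable or a letter, and continuing in the bodies of the arguments. If the head steps never stop, it is the leaf $\bot$. The B\"ohm tree of a function is that of its body, together with the binders.

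A \emph{model} is a finite ordered set $D$ with a least element, together with a monotone map $D^k\to D$ for each letter. Calls take values in $D$, functions denote monotone maps, and nonterminals denote the least solution of their equations. We use the following classical facts \cite{AC,Ba}.
\begin{itemize}
\item Reduction is confluent and preserves B\"ohm trees. It never increases the number of head steps that a call needs in order to reach a variable or a letter. A term without nonterminals has a normal form.
\item The value of a term in a model is the supremum of the values of the finite truncations of its B\"ohm tree. In particular, it depends only on that tree.
\end{itemize}

\subsection{Collapsible pushdown automata}

A higher-order pushdown automaton may duplicate or remove its topmost stack of any level. In a collapsible automaton, each symbol also remembers a stack that lay beneath it when it was pushed, and one more operation cuts the memory back to that stack. Sequences are generated with the same conventions as above. We refer to Hague, Murawski, Ong and Serre \cite{HMOS} for the formal definition, since we only need their main theorem.

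\known{Proposition HMOS}{Deterministic collapsible pushdown automata and recursion schemes of the same order generate the same ranked trees.}

Suppose that such an automaton generates $(a_n)$. Let it first process the digit $1$. Afterwards, whenever it is about to read a digit, let it emit its current output and branch on the $k$ possible digits. This shows that the complete tree $w\mapsto a_{[1w]_k}$ is generated by a recursion scheme.

\section{Two combinatorial criteria}\label{sec:crit}

Given a sequence $(a_n)_{n\ge0}$ with finitely many values and a base $k$, write $n\sim n'$ if
$$a_{nk^\ell+i}=a_{n'k^\ell+i}\qquad\text{for all }\ell\ge0\text{ and }0\le i<k^\ell.$$
If $1\le n<n'$ and $n\sim n'$, then $a_1a_2\cdots$ has arbitrarily long prefixes $UV^s$, with $s$ rational, such that
\begin{equation}\label{eq:rep}
|UV^s|\ge(1+1/n')\,|UV|.
\end{equation}
It suffices to take $|U|=nk^\ell-1$ and $|V|=(n'-n)k^\ell$. The criterion of Adamczewski, Bugeaud and Luca \cite{ABL} states that the expansion of an algebraic irrational number has no such family of prefixes. As observed in \cite{ACL}, this gives the following.

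\known{Proposition ABL}{Let $a_1a_2\cdots$ be the base-$b$ expansion of the fractional part of $\xi$. If $n\sim n'$ for two distinct positive integers, then $\xi$ is rational or transcendental.}

We show that much more follows when such coincidences are the rule.

\begin{defn}
The sequence $(a_n)$ is \emph{redundant} if, for some base $k$, the integers below $T$ meet only $o(T)$ classes of $\sim$ as $T\to\infty$.
\end{defn}

\begin{prop}\label{prop:crit}
Let $K$ and $\alpha_1,\dots,\alpha_d$ be as in Theorem AF. Let $\xi_i$ lie in the field generated over $K$ by the numbers $\sum a_n\alpha_i^n$, where $(a_n)$ runs over the redundant sequences with values in $K$. Then $\xi_1,\dots,\xi_d$ are algebraically independent, unless one of them lies in $K$.
\end{prop}

The proof occupies the rest of this section. We apply the Subspace Theorem to a large space of monomials, with a basis adapted to each place, as Corvaja and Zannier do in \cite{CZ}. Blocks of digits play the part of extra variables, much as the entries of the iterated matrices do in \cite{AF}. We need two classical results, see \cite[Section 7.2]{BG} and \cite[Chapter III]{Ge}.

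\known{Subspace Theorem}{Let $L$ be a number field, $S$ a finite set of places containing the infinite ones, and $\varepsilon>0$. For $v\in S$, let $\Lambda_{v,1},\dots,\Lambda_{v,N}$ be independent linear forms in $N$ variables over $L$. Then the nonzero vectors ${\bf x}$ of $S$-integers with $\prod_{v,i}|\Lambda_{v,i}({\bf x})|_v<{\rm Ht}({\bf x})^{-\varepsilon}$ lie in finitely many proper subspaces. Here ${\rm Ht}$ is the multiplicative projective height.}

\known{Gelfond's criterion}{For every $m$ there is $w$ with the following property. Let $\xi\in\mathbb C$. If, for every large real $Z$, some nonzero integer polynomial $R$ of degree at most $m$ and height at most $Z$ satisfies $|R(\xi)|\le Z^{-w}$, then $\xi$ is algebraic.}

\subsection{Spaces of monomials}

For $1\le i\le g$, let $\theta_i=\sum_m a_{i,m}\beta_i^m$, where $\beta_i\in K$, $0<|\beta_i|<1$, and $(a_{i,m})_m$ is a sequence in $K$ that is redundant for the base $k_i$. Let $L\subset\mathbb C$ be a number field containing $K$. Choose $S$ so that the $a_{i,m}$ are $S$-integers and the $\beta_i$ are $S$-units. We normalize the absolute values so that the product formula holds and one of them, $|\cdot|_{v_0}$, is the usual modulus.

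Fix a non-principal ultrafilter $\U$ on the positive integers. Identifying the complex sequences $x=(x_n)$ that agree for $\U$-almost all $n$, we obtain a field. For a sequence in $L$ and $v\in S$, put
$$\nu_v(x):=-\lim_{\U}\frac1n\log|x_n|_v.$$
We write $\nu$ for $\nu_{v_0}$, which also makes sense for complex sequences. On sequences of at most exponential growth, these maps are valuations that vanish on nonzero constants.

Let $n_i$ be the power of $k_i$ with $n\le n_i<k_in$. We consider the following sequences, indexed by $n$:
$$t_i:=\beta_i^{n_i},\qquad B_{i,u}:=\sum_{0\le m<n_i}a_{i,un_i+m}\,\beta_i^m\quad(u\ge0).$$
The $B_{i,u}$ are called \emph{blocks}. They are bounded in modulus, and $\theta_i=\sum_uB_{i,u}t_i^u$.

\begin{lem}\label{lem:subspace}
Let $W$ be a finite-dimensional subspace of the $L$-algebra generated by the $t_i$ and the blocks. For each $v\in S$, let $\B_v$ be a basis of $W$. Then $\sum_{v\in S}\sum_{x\in\B_v}\nu_v(x)\le0$.
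\end{lem}

\begin{proof}
Choose a basis of $W$ consisting of sequences of $S$-integers, and let ${\bf x}_n$ be the vector of their $n$-th terms. Its height grows at most exponentially. The elements of $\B_v$ are given by independent linear forms in ${\bf x}_n$. If the sum were positive, the inequality of the Subspace Theorem would hold for some $\varepsilon$ and almost all $n$. One proper subspace would then contain ${\bf x}_n$ for almost all $n$, which contradicts the independence of the basis.
\end{proof}

For $\bu\in\mathbb N^g$, put $t^\bu:=\prod t_i^{u_i}$, $\phi_v(\bu):=\nu_v(t^\bu)$ and $\sigma:=\phi_{v_0}$. These are linear forms in $\bu$, and $\sum_v\phi_v=0$. The coefficients of $\sigma$ are at least $c:=\min_i\log(1/|\beta_i|)$.

Fix an even integer $e\ge2$. Let $A$ and $H$ be large integers and put $T:=AH$. The symbol $o(\cdot)$ refers to $H\to\infty$ with $A$ fixed. The constants $C_0,C_1,\dots$ depend neither on $A$ nor on $H$, provided that $H$ is large in terms of $A$. Since $1\le n_i/n<k_i$, all our estimates are uniform in $\U$. The truncations $\tilde\theta_i:=\sum_{u<T}B_{i,u}t_i^u$ satisfy
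\begin{equation}\label{eq:trunc}
\nu\big(P(\theta)-P(\tilde\theta)\big)\ge cT\qquad\text{for every polynomial }P.
\end{equation}

From now on we only use blocks with $u<T$. By redundancy, they span a space of dimension at most $r$, for some positive integer $r=o(H)$. A \emph{monomial} of degree at most $j$ and exponent $\bu$ is the product of $t^\bu$ and at most $j$ blocks. The exponent is regarded as part of the data. A monomial $z$ of degree at most $er$ satisfies
\begin{equation}\label{eq:mono}
\nu(z)\ge\sigma(\bu)\qquad\text{and}\qquad\nu_v(z)\ge\phi_v(\bu)-o(H)\quad(v\in S).
\end{equation}

Let $W_j(\Omega)$ be the $L$-span of the monomials of degree at most $j$ with exponent in $\Omega$, and put $[H]:=\{0,\dots,H-1\}^g$. We have
$$\dim W_{er}([H])\le\binom{er+r}{r}\dim W_0([H])\le2^{(e+1)r}\dim W_0([H]).$$
Hence there is $j\le e(r-1)$ such that $\dim W_{j+e}([H])\le2^{e+1}\dim W_j([H])$. We fix such a $j$ and put
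$$X:=W_j([H]),\qquad N:=\dim X,\qquad W:=W_{j+e}([(e+1)T]).$$
Since $[mH]$ is a union of $m^g$ translates of $[H]$, we get
\begin{equation}\label{eq:dim}
\dim W_{j+e}([mH])\le2^{e+1}m^gN.
\end{equation}
In particular $\dim W=O(N)$ for fixed $A$. The product formula and \eqref{eq:mono} give
\begin{equation}\label{eq:liouville}
0\le\nu(x)\le C_0H\qquad\text{for all nonzero }x\in X.
\end{equation}

We write $W(\cdots)$ for the span of those monomials generating $W$ whose exponent satisfies the indicated conditions. The next lemma says that there is almost no cancellation between monomials with distant exponents.

\begin{lem}\label{lem:sep}
Fix $\delta>0$ and real numbers $c_v$, possibly depending on $A$, and put $\phi:=\sum c_v\phi_v$. Let $a\in\mathbb R$, $\Omega\subset\mathbb N^g$, and let $Y$ be a subspace of $W(\Omega)$. Assume that either
\begin{itemize}
\item[\rm(i)] $\phi=\sigma$ and $\nu\ge a+\delta H$ on $Y$, or
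\item[\rm(ii)] $Y\subset W(\phi\ge a+\delta H)$.
\end{itemize}
Then $Y\cap W(\Omega,\phi\ge a)$ has codimension $o(N)$ in $Y$.
\end{lem}

\begin{proof}
For a basis $\B$ of $W$ consisting of generating monomials, let $\phi(\B)$ be the sum of $\phi$ over their exponents. Let $\B'$ be any basis of $W$. Apply Lemma \ref{lem:subspace} with $\B'$ at the place $v$ and $\B$ at the other places. By \eqref{eq:mono},
\begin{equation}\label{eq:bases}
\sum_{x\in\B'}\nu_v(x)\le\phi_v(\B)+o(HN).
\end{equation}
If $\B'$ is also a monomial basis, this gives $\phi_v(\B')\le\phi_v(\B)+o(HN)$. By symmetry and linearity, we then have
\begin{equation}\label{eq:bary}
\phi(\B')=\phi(\B)+o(HN).
\end{equation}

Take a monomial basis of $W(\Omega,\phi\ge a)$. Extend it to a basis of $W(\Omega)$ by monomials with $\phi<a$, and then to a monomial basis $\B$ of $W$. Let $m$ be the codimension in question. By the exchange lemma, $m$ of the monomials with $\phi<a$ can be replaced by elements $y_1,\dots,y_m$ of $Y$ so as to give another basis $\B'$.

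In case (i), the sum of $\nu$ over $\B'$ is at least $\sigma(\B)+m\delta H$, and \eqref{eq:bases} gives $m=o(N)$. In case (ii), by multilinearity of the determinant, we can further replace each $y_i$ by a monomial with $\phi\ge a+\delta H$ and still have a basis. Then \eqref{eq:bary} gives $m=o(N)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}

\begin{lem}\label{lem:regular}
Every algebraic number in $K(\theta_1,\dots,\theta_g)$ lies in $K$.
\end{lem}

\begin{proof}
Suppose that $\xi=P(\theta)/Q(\theta)$ is algebraic and not in $K$, where $P$ and $Q$ are polynomials over $K$. Take $L=K(\xi)$ and $e\ge\deg P,\deg Q$. Put $\Delta:=\xi Q(\tilde\theta)-P(\tilde\theta)$. Then $\Delta X\subset W$, and $\nu\ge cT$ on $\Delta X$ by \eqref{eq:trunc}. By Lemma \ref{lem:sep}(i), the condition
$$\Delta x\in W(\sigma\ge cT/2)$$
defines a subspace of codimension $o(N)$ in $X$. On the $K$-span of the monomials of $X$, it amounts to $o(N)$ linear conditions over $K$. So it is satisfied by some nonzero $x$ in that span.

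All monomials are sequences in $K$. Taking the coefficient of $\xi$ in the basis $1,\xi,\xi^2,\dots$ of $L$ over $K$, we find that $Q(\tilde\theta)x\in W(\sigma\ge cT/2)$. As $Q(\theta)\ne0$, we have $\nu(Q(\tilde\theta))=0$. Hence $\nu(x)\ge cAH/2$, which contradicts \eqref{eq:liouville} when $A$ is large.
\end{proof}

\begin{lem}\label{lem:ray}
Take $L=K$ and split $\{1,\dots,g\}$ into two sets $I$ and $J$. Suppose that there are real numbers $c_v$ such that $\sum_vc_v\log|\beta_i|_v/\log|\beta_i|$ vanishes for $i\in I$ and lies in $(0,1]$ for $i\in J$. If $\xi\in K(\theta_i:i\in I)$ is algebraic over $K(\theta_i:i\in J)$, then $\xi$ is algebraic.
\end{lem}

\begin{proof}
Put $\lambda:=\sum c_v\phi_v$. This form involves exactly the $u_i$ with $i\in J$, and $0\le\lambda\le\sigma$ on $\mathbb N^g$. Write $\xi=P(\theta)/Q(\theta)$, using only the indices in $I$. There is a relation
$$\sum_{l=0}^D\eta_l\zeta_l=0,\qquad\zeta_l:=P(\theta)^lQ(\theta)^{D-l},$$
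where the numbers $\eta_l\in K[\theta_i:i\in J]$ are not all zero. Choose $e$ so that the $\eta_l$ and $\zeta_l$ are given by polynomials of degree at most $e/2$. Let $\tilde\eta_l$ and $\tilde\zeta_l$ be the values of these polynomials at $\tilde\theta$. Then $\Delta:=\sum\tilde\eta_l\tilde\zeta_l$ satisfies $\nu(\Delta)\ge cT$.

We first look for multipliers $x$ that create a gap in every $x\tilde\eta_l$. Let $\Omega_0$ be the set of $\bu\in[(e+1)T]$ with $u_i<H$ for all $i\in I$, and put
$$V_a:=W_{j+e/2}(\Omega_0\cap\{\lambda<a\}),\qquad V'_a:=W_{j+e/2}(\Omega_0\cap\{\lambda\ge a\}).$$
For $a\le3C_0H$, the exponents defining $V_a$ lie in $[C_1H]$, so that $\dim V_a\le C_2N$ by \eqref{eq:dim}. Cut $[2C_0H,3C_0H]$ into $C_3:=\lceil2(D+1)C_2\rceil$ intervals of length $s:=C_0H/C_3$. One of them, say $[a,a+s]$, satisfies
$$\dim V_{a+s}/V_a\le N/(2D+2).$$
Now $X\tilde\eta_l\subset V_{a+s}+V'_{a+s}$. Hence $X$ has a subspace $X_1$ of dimension at least $N/2$, with linear maps $x\mapsto x_l$ from $X_1$ to $V_a$, such that
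$$x\tilde\eta_l-x_l\in V'_{a+s}\qquad(0\le l\le D).$$
If $x\neq0$ and $\eta_l\ne0$, then $x_l\ne0$. Indeed, otherwise we would have $\nu(x)=\nu(x\tilde\eta_l)\ge a+s$, contrary to \eqref{eq:liouville}.

We next show that the parts below the gap satisfy the relation on their own, to high precision. Put $y:=\sum_l x_l\tilde\zeta_l$, which depends linearly on $x\in X_1$. Multiplication by $\tilde\zeta_l$ does not affect $\lambda$, so
$$y\in W(\lambda<a)\qquad\text{and}\qquad\Delta x-y\in W(\lambda\ge a+s).$$
By Lemma \ref{lem:sep}(i), after imposing $o(N)$ linear conditions on $x$, we have $\Delta x\in W(\sigma\ge cT/2)$. Put $\phi:=\lambda+6C_0\sigma/(cA)$. Each of the conditions $\sigma\ge cT/2$ and $\lambda\ge a+s$ implies $\phi\ge a+s$. Therefore $y\in W(\phi\ge a+s)$. By Lemma \ref{lem:sep}(ii), after imposing $o(N)$ more conditions, we have
$$y\in W(\lambda<a,\ \phi\ge a+s/2)\subset W\big(\sigma\ge cT/(12C_3)\big).$$
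For large $H$, some nonzero $x\in X_1$ satisfies all these conditions. With \eqref{eq:trunc} and \eqref{eq:mono}, we obtain $x_0,\dots,x_D$, not all zero, such that
$$\nu\Big(\sum_lx_l\xi^l\Big)\ge\frac{cAH}{12C_3}\qquad\text{and}\qquad\nu_v(x_l)\ge-C_4H\quad(v\in S).$$

Take the $n$-th term of the polynomial with coefficients $x_l$, clear its denominators, and multiply it by its conjugates. For $\U$-almost all $n$, we get a nonzero integer polynomial $R$ of degree at most $D[K:\mathbb Q]$ and height at most $\exp(C_5Hn)$, with
$$|R(\xi)|\le\exp\Big(-\Big(\frac{cA}{12C_3}-C_5\Big)Hn\Big).$$
The integer $H$ can be chosen independently of $\U$, and every infinite set belongs to some non-principal ultrafilter. So such a polynomial exists for every large $n$. Since $A$ is arbitrary, Gelfond's criterion shows that $\xi$ is algebraic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
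Suppose that $\xi_1,\dots,\xi_d$ are algebraically dependent. Passing to a minimal dependent subfamily, we may assume that each of them is algebraic over the field generated by the others. They are expressed through finitely many numbers $\theta_i$ as above, where each $\beta_i$ is one of $\alpha_1,\dots,\alpha_d$. Take $L=K$, and $S$ such that all the $\alpha_i$ are $S$-units.

The logarithmic embedding of the $S$-units has discrete image and finite kernel. By pairwise multiplicative independence, the points
$$p_i:=\big(\log|\alpha_i|_v/\log|\alpha_i|\big)_{v\in S}$$
are therefore distinct. One of them, say $p_1$, is a vertex of their convex hull. They all have $v_0$-coordinate $1$, so some linear form vanishes at $p_1$ and takes values in $(0,1]$ at the others. By Lemma \ref{lem:ray}, $\xi_1$ is algebraic. By Lemma \ref{lem:regular}, it lies in $K$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:indep}}\label{sec:proofs}

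\subsection{Proof of Theorem \ref{thm:main}}

The theorem will follow from the next result, which is due to Carayol and Charamond \cite{CC} in the safe case.

\begin{prop}\label{prop:tree}
A complete tree generated by a recursion scheme has equal subtrees at two distinct vertices.
\end{prop}

The idea is as follows. If all subtrees are distinct, an argument that is used twice cannot produce a whole subtree by itself. When the arguments of lower rank are used only once, this leaves finitely many possibilities for such an argument, and we can write these into the program. Proceeding rank by rank, we reach a program that uses every argument once, and that case is easy.

We begin with a variant of Statman's finite completeness theorem \cite{St}.

\begin{lem}\label{lem:model}
For every $P$ there is a model $\D$ with the following property. Let $\ell$ be a closed normal function, with a type of size at most $P$, in which every bound variable occurs exactly once. Then every closed function with the same type and the same value in $\D$ as $\ell$ reduces to $\ell$.
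\end{lem}

\begin{proof}
Each variable in the B\"ohm tree of a closed function corresponds to a position in its type. In $\ell$, by induction on the depth, each position gives at most one binder and one occurrence. All leaves are variables and letters have $k\ge2$ children, so $\ell$ has at most $2P$ calls.

Add to the letters enough new symbols to name the positions of any type of size at most $P$, each with the appropriate arity. Let $D$ be the set of trees of height at most $2P$ over this alphabet, with $\bot$ allowed at the leaves, ordered by extension. Letters act by forming a tree and truncating it. For a position $q$ of type $(\tau_1,\dots,\tau_p)$, define a value $c_q$ recursively. The tree $c_q(f_1,\dots,f_p)$ has root $q$ and, before truncation, its $i$-th child is $f_i$ applied to the values $c_{q'}$ of the positions $q'$ of $\tau_i$.

Applying the value of a closed function to the $c_q$ of its own positions gives its truncated B\"ohm tree, with variables replaced by positions. For $\ell$ this tree contains no $\bot$ and no repeated position. It therefore determines the B\"ohm tree, binders included.
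\end{proof}

\begin{defn}
Fix a model $\D$. A type is \emph{decorated} if each of its positions, at every depth, is either declared \emph{linear} or \emph{valued}, that is, labelled by a value in $\D$ of the appropriate type. A variable inherits the decoration of the position at which it is bound. Positions of letters are linear. A term that is well typed with decorated types is \emph{well formed} if
\begin{itemize}
\item[(a)] every linear variable occurs exactly once, and no argument at a valued position has a free linear variable;
\item[(b)] every argument at a valued position has the prescribed value, when its free variables are given theirs.
\end{itemize}
A scheme made of well-formed terms is \emph{exact} if every nonterminal appears in its run and if, at every node, the arguments at linear positions have multiplicity $1$ and the others have multiplicity at least $2$. An arbitrary scheme is \emph{$m$-affine} if, at every node of its run, the arguments of rank less than $m$ have multiplicity at most $1$.
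\end{defn}

Conditions (a) and (b) are preserved by reduction, and so is (a) alone. Under (a), a linear argument of a closed call is never duplicated, so it has multiplicity at most $1$.

In an exact scheme every argument is used. By induction on the depth, every call occurring in a node is therefore executed. It follows that every type in the scheme is the type of the head of some node, and that every position is filled at some node. In particular, in an exact $m$-affine scheme all positions of rank less than $m$ are linear.

\begin{lem}\label{lem:exact}
Let $\D$ be a model and let $\G$ be an $m$-affine scheme of rank at most $n$, which generates a complete tree and whose types have size at most $P$. Then this tree is generated by an exact $m$-affine scheme of rank at most $n$, whose types of rank at most $m$ have size at most $P$.
\end{lem}

\begin{proof}
We only consider terms all of whose types have rank at most $n$.

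\smallskip
\emph{Step 1: splitting.} This is the usual way of letting a program compute with the values of its arguments, see for instance \cite{SW}. A \emph{congruence} is an equivalence relation on the closed functions of each type, with finitely many classes for each type, such that substituting equivalent functions for the free variables of a function gives equivalent results. Once classes are assigned to its free variables, every function $u$ thus has a class $[u]$. A \emph{port} of the type $(\tau_1,\dots,\tau_p)$ is a tuple $\pi=(\pi_1,\dots,\pi_p)$ of classes of these types. Translate a function $u$ into one function $u_\pi$ for each port, and a call $M$ into a call $M^\#$, by the rules
\begin{align*}
(\lambda x_1\dots x_p.M)_\pi&:=\lambda(x_{i,\rho})_{i,\rho}.\,M^\#,\\
h(u_1,\dots,u_p)^\#&:=h_{([u_1],\dots,[u_p])}\big((u_{i,\rho})_{i,\rho}\big).
\end{align*}
Here $\rho$ runs over the ports of $\tau_i$, and $x_i$ is assigned the class $\pi_i$ in $M$. For a letter we put $a_\pi:=a$, while $F_\pi$ is a new nonterminal defined by $(u_F)_\pi$. Ranks are kept unchanged. The translation commutes with substitution, hence with head steps. So the run of $M^\#$ is the translation of the run of $M$, and the multiplicity of $u_i$ is the sum of those of the $u_{i,\rho}$.

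\smallskip
\emph{Step 2: choice of the congruence.} Let $\mathcal N$ be the model $\{0<1<2\}$ in which letters act by addition truncated at $2$. We claim that, for a suitable congruence, the values of $u_\pi$ in $\D$ and in $\mathcal N$ depend only on $[u]$ and $\pi$, for closed $u$.

Let $\equiv_0$ have one class for each type. Put $u\equiv_{j+1}u'$ if $u\equiv_ju'$ and if, for all $\pi$, the translations $u_\pi$ and $u'_\pi$ defined by $\equiv_j$ have the same values in both models. This is again a congruence, because the translation commutes with substitution.

We show by induction that $\equiv_{j+1}$ and $\equiv_j$ agree in ranks less than $j$. This is vacuous for $j=0$. Assume it for $j$, and let $u$ be a closed function of rank at most $j$. To compute the B\"ohm tree of $u_\pi$, we bring the body of $u$ to the form $h(w_1,\dots,w_p)$, with $h$ a variable or a letter. We then write $h_{([w_1],\dots,[w_p])}$ at the root and continue with all the $w_{i,\rho}$. This recipe involves only classes of rank less than $j$. Hence the translations of $u$ defined by $\equiv_j$ and by $\equiv_{j+1}$ have the same B\"ohm trees, and thus the same values. So $\equiv_{j+2}$ and $\equiv_{j+1}$ agree in ranks at most $j$, which completes the induction. The congruence $\equiv_{n+1}$ satisfies the claim, and we use it from now on.

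\smallskip
\emph{Step 3: pruning.} The multiplicity of an argument of a closed call, truncated at $2$, is the value of the call in $\mathcal N$ when $1$ is added to the value of that argument. By Step 2, the truncated multiplicity of the argument $(i,\rho)$ in a translated closed call with head $u_\pi$ depends only on $[u]$, $\pi$, $i$ and $\rho$. We call it the \emph{weight} of that position. This defines weights for all translated heads and functions, since they all have a class and a port. For a nonterminal $F$ we use the class of $u_F$, and positions of letters have weight $1$.

In a translated closed call, the multiplicity of an inner call is the product of the weights of the positions that enclose it, everything being truncated at $2$. This follows by induction on the depth. If the inner call lies in the head, one head step lowers its depth without changing these weights. If it lies in an argument, each use of that argument is a translated closed call having it as head, and the previous case applies to each use.

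Now take a translated function, substitute translations of closed functions of the right classes for its free variables, and apply it to such translations. We see that the weight of each of its parameters is the truncated sum of the above products over the occurrences of that parameter in the body. So a parameter of weight $0$ occurs only inside arguments of weight $0$. A parameter of weight $1$ has exactly one occurrence outside such arguments, and this occurrence is enclosed only by positions of weight $1$.

Delete all parameters and arguments of weight $0$. This operation commutes with head steps. It changes neither the generated tree nor the remaining multiplicities. For closed $u$, the pruned $u_\pi$ has the same B\"ohm tree as the $\eta$-expansion of $u_\pi$ that supplies dummy arguments at the deleted positions and ignores the deleted parameters, at all depths. The shape of this expansion depends only on $[u]$ and $\pi$. Hence so does the value in $\D$ of the pruned $u_\pi$. Declare the positions of weight $1$ linear, and label each position $(i,\rho)$ of weight $2$ by the value thus attached to $\pi_i$ and $\rho$. Then (a) holds by the previous paragraph, and (b) follows by substituting representatives for the free variables. Discarding the nonterminals that do not appear in the run, we obtain an exact scheme.

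Finally, at a node of the run of $\G$, an argument of rank less than $m$ has multiplicity at most $1$. At most one of its ports therefore survives, and it has weight $1$. This shows that the new scheme is $m$-affine and, by induction on the rank, gives the bound on sizes.
\end{proof}

In a run, every symbol of a node descends from one symbol of the parent node, the symbols of $u_F$ descending from $F$.

\begin{lem}\label{lem:closed}
Let the function $t$ be the head of a node in the run of an exact scheme. Suppose that all positions in the type of $t$ are linear, at all depths, and that $t$ has no normal form. Then there is a closed call $M_t$ such that, below every node with head $t$, there is a node equal to $M_t$ that descends entirely from that head.
\end{lem}

\begin{proof}
By (a), every variable occurs at most once in the B\"ohm tree of $t$. As in Lemma \ref{lem:model}, this tree therefore has only finitely many occurrences of variables. It is infinite or contains $\bot$. So one of the calls $M$ met in computing it has a B\"ohm tree without variables.

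Start from a node with head $t$ and follow the path that leads to $M$ in the B\"ohm tree. Every call on this path appears in the run, with closed functions substituted for its free variables. Indeed, head steps commute with substitution, and whenever the path enters an argument, that argument is used in the run, by exactness. We thus reach a node $M[\vec s/\vec x]$, in which $M$ descends from the given head.

Every call occurring in this node is executed. If $M$ had a free variable, some $s_i$ would therefore come to head position. The first time this happens along a branch would give a variable in the B\"ohm tree of $M$. So $M$ is closed, and we take $M_t:=M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Suppose that a scheme of rank $n$ generates a complete tree $\Tr$ whose subtrees are pairwise distinct. In the run of any scheme generating $\Tr$, no closed call occurs twice as a node. Indeed, the two nodes would either give equal subtrees at distinct vertices, or give a cycle of head steps.

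We show by induction on $m\le n$ that $\Tr$ is generated by an $m$-affine scheme of rank at most $n$. For $m=0$ there is nothing to prove. Assume it for some $m<n$, let $P$ bound the sizes of the types of the scheme, and take $\D$ from Lemma \ref{lem:model}. Let $\G$ be the exact scheme given by Lemma \ref{lem:exact}.

Consider a valued position of rank $m$ in $\G$. At some node it is filled by an argument $t$ of multiplicity at least $2$, and all positions in the type of $t$ are linear. Two copies of $t$ come to head position, and neither descends from the other. If $t$ had no normal form, Lemma \ref{lem:closed} would give two distinct nodes equal to $M_t$. So $t$ has a normal form $\ell$, in which every bound variable occurs exactly once. By Lemma \ref{lem:model} and (b), every closed argument that fills this position in a well-formed term reduces to $\ell$.

For a well-formed term $M$, let $M'$ be obtained by deleting all valued positions of rank $m$, together with their arguments and binders, and by replacing each variable that was bound there by the corresponding $\ell$. Note that $\ell'=\ell$. This turns $\G$ into a scheme $\G'$. It still satisfies (a), and all its positions of rank at most $m$ are linear. So $\G'$ is $(m+1)$-affine.

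Let us check that $\G'$ generates $\Tr$. Let $M$ be a closed well-formed call whose B\"ohm tree is a complete tree, and whose head is not a letter. A head step takes $M'$ to $M_1'$, where $M_1$ is obtained from $M$ by a head step, followed by the reduction of the copies of the deleted arguments to their normal forms $\ell$. The call $M_1$ is closed and well formed. It has the same B\"ohm tree as $M$, and it needs strictly fewer head steps to reach a letter. Hence $M'$ reaches a call $a(u_0',\dots,u'_{k-1})$, where $a(u_0,\dots,u_{k-1})$ is a reduct of $M$. The same argument applies to each $u_i()$. This completes the induction.

Taking $m=n$ and applying Lemma \ref{lem:exact} once more, we obtain an exact scheme for $\Tr$ in which all positions are linear. No node of its run has a normal form, since its B\"ohm tree is infinite. So every node contains a nonterminal $F$ such that $u_F$ has no normal form. This occurrence of $F$ is executed and, by Lemma \ref{lem:closed}, the call $M_{u_F}$ appears below that node. Choose more pairwise incomparable nodes than there are nonterminals. Two of them give the same $F$, so that $M_{u_F}$ occurs twice in the run. This is a contradiction.
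\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(a_n)$ be the sequence of digits. By Proposition HMOS, the tree $w\mapsto a_{[1w]_k}$ is generated by a recursion scheme. By Proposition \ref{prop:tree}, it has equal subtrees at two distinct vertices $v$ and $v'$. This means that $[1v]_k\sim[1v']_k$, and Proposition ABL applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:indep}}

The proof of Theorem ACL rests on finding one pair $n\sim n'$. We need such coincidences close to every integer.

\begin{prop}\label{prop:few}
If $(a_n)$ is generated by a deterministic pushdown automaton, then the integers below $T$ meet $O(T^{1-\delta})$ classes of $\sim$, for some $\delta>0$.
\end{prop}

\begin{proof}
Call an integer \emph{old} if it is equivalent to a smaller one, and \emph{new} otherwise. The \emph{extensions} of $n$ are the integers $[\langle n\rangle_kw]_k$. Extensions of old integers are old. It suffices to find $L$ such that every large $n$ has an old extension with $|w|\le L$. Indeed, for large $s$, the number of new integers with $s+L$ digits is then at most $k^L-1$ times the number with $s$ digits. Note that if two distinct extensions of $n$ lead to the same configuration, the larger one is old.

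For a mode $\eta$, let $N(\eta)$ be the set of words that can be read from $\eta$ without the stack ever becoming shorter than it is at the start. This set is closed under prefixes and depends only on $\eta$. Let $L_0$ exceed the length of all words in those sets $N(\eta)$ that are finite, and put $L_1:=L_0+|Q|$.

Start from the configuration reached on $\langle n\rangle_k$, and let $\mu(w)$ be the least stack height met while reading $w$. Let $h$ be the maximum of $\mu$ over the words of length $L_1$, and let $w_0$ be the prefix of length $|Q|$ of a word attaining it. We distinguish two cases.

\smallskip
(i) Suppose that $\mu(w_0)>h$. The set $E:=\{w:\mu(w)>h\}$ is closed under prefixes, has more than $|Q|$ elements, and contains no word of length $L_1$. Hence there are more than $|Q|$ words $wd\notin E$ with $w\in E$ and $d\in\Sigma_k$. For each of them, the stack first comes down to height $h$ once $d$ has been read. At that moment it consists of the $h$ bottom symbols of the initial stack. Two of these words give the same state at that moment, and therefore the same final configuration. So $n$ has an old extension by at most $L_1$ digits.

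\smallskip
(ii) Suppose that $\mu(w_0)=h$. At some moment, after a prefix $w_1$ of $w_0$ has been read, the height is $h$. From there, at least $L_0$ more digits can be read without going lower. So the mode $\eta$ at that moment has an infinite set $N(\eta)$. Call \emph{exit} a word $wd\notin N(\eta)$ with $w\in N(\eta)$ and $d\in\Sigma_k$.

If there are more than $|Q|$ exits, then as in (i) two of them, depending only on $\eta$, lead to the same configuration. Otherwise, fix a word $w_\eta\in N(\eta)$ longer than all exits. All words beginning with $w_\eta$ lie in $N(\eta)$, so the outputs they produce depend only on $\eta$. Hence all the integers $[\langle n\rangle_kw_1w_\eta]_k$ that arise with the same $\eta$ are equivalent, and at most one of them is new.

\smallskip
There are finitely many modes. So every large $n$ has an old extension by a bounded number of digits, as required.
\end{proof}

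\begin{proof}[Proof of Theorem \ref{thm:indep}]
By Proposition \ref{prop:few}, the sequences that define $\mathbb P_K(\alpha_i)$ are redundant. It remains to apply Proposition \ref{prop:crit}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Continued fractions}

Bugeaud \cite{Bu} proved that a real number is quadratic or transcendental if its partial quotients are bounded and form a word with arbitrarily long prefixes as in \eqref{eq:rep}. The proof of Theorem \ref{thm:main} therefore also gives the following.

\begin{thm}
The continued fraction expansion of a real algebraic number of degree at least three is not generated by any deterministic collapsible pushdown automaton.
\end{thm}

\subsection{Two-way machines}

It is essential in Theorem \ref{thm:main} that the input be read only once. The $n$-th digit of an algebraic number can be computed in time polynomial in $n$, hence exponential in the length of $\langle n\rangle_k$. By a theorem of Cook \cite{Cook}, the positions of any given digit are therefore accepted by a two-way deterministic stack automaton. Such a machine is simulated by a two-way deterministic pushdown automaton of order two.

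\subsection{Nondeterminism}

The proof of Proposition \ref{prop:crit} only uses that the blocks $B_{i,u}$ with $u<T$ span a space of dimension $o(T)$. This also holds for some context-free languages that are not deterministic. For the characteristic sequence of the base-$k$ palindromes, the blocks attached to two integers $u$ with the same number of digits differ by a constant power of $\beta_i$, so the dimension is $O(\log T)$. Thus the sums of $b^{-n}$ over all base-$k$ palindromes $n$ are algebraically independent when $b$ runs over pairwise multiplicatively independent integers. We have not been able to treat all context-free languages.

\begin{prob}
Suppose that, for every digit, the base-$k$ expansions of its positions in the base-$b$ expansion of $\xi$ form a context-free language. Is $\xi$ rational or transcendental?
\end{prob}

We do not know the answer even for deterministic pushdown automata that read the least significant digit first. Nor do we know whether Theorem \ref{thm:indep} holds for automata of order two.

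\end{document}
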